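\documentclass[aps,twocolumn]{revtex4}

\usepackage{bbm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\Eve}{{\bf E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Key rate for entanglement based BB84 with an uncalibrated detector that has memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum key distribution, dimension bound, detector memory}

\begin{abstract}
We prove security of entanglement based BB84 against general attacks when Alice's
detector is uncalibrated, changes in time and has a quantum memory, and Bob's
detector is unknown. Bases are kept fixed over blocks of rounds. If Alice receives one
qubit in each of $n$ rounds, and her detector has $o(n)$ qubits of memory and a
description of $o(n)$ bits, then the full rate $1-2h_2(Q)$ is achievable. Neither
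condition can be relaxed to linear size. The rate formula extends to all
dimensions and all data.
\end{abstract}

\maketitle

\section{Introduction}
Every security proof in quantum key distribution (QKD) rests on some description of
the hardware. For the entanglement based BB84 protocol \cite{bb84,bbm} with error rate
$Q$, the key rate $1-2h_2(Q)$ \cite{sp} survives when Bob's apparatus is unknown
\cite{tr,eat,bt}, but these proofs need calibrated measurements on Alice's side.
Allowing a tolerance around the ideal measurements lowers the proven rate \cite{sarkar}.
If nothing is assumed about either side, the BB84 data are useless, since two
classical bits known to Eve reproduce them \cite{agm}.

Between these cases lies the assumption that only the dimension of Alice's system is
known. Gittsovich and Moroder \cite{gm} showed that a qubit assumption preserves the
rate for the standard BB84 data. Goh, Bancal and Scarani \cite{gbs} reached the same
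rate for general qubit POVMs. Woodhead \cite{woodhead} gave an analytic bound for
arbitrary qubit POVMs and nonideal data, which is the strongest result of this kind
known to us; see Ref.~\cite{yin} for uncharacterized qubit sources.
References~\cite{gm,gbs,woodhead} treat collective attacks, and a detector that repeats
the same measurements and remembers nothing. This restriction is not merely technical.
One bit per round shared between the detector and the outside suffices to fake the
data \cite{woodhead}. More generally, nonconvex sets of correlations, such as those
defined by a dimension bound, cannot be tested on devices with unrestricted
memory \cite{wbn}. Real detectors, however, drift and have memory.

In this note we determine how much of this behavior can be tolerated at no cost in
rate. The parties keep their bases fixed over blocks of rounds and check that the
outcomes obtained in different bases cannot be compressed. We show that the rate
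$1-2h_2(Q)$ then holds against general attacks whenever the memory of Alice's detector
and the length of its description are both sublinear in the number $n$ of rounds. For
example, the detector may be an arbitrary unknown quantum circuit of $o(n/\log n)$
gates. With memory or description of linear size the noiseless rate necessarily drops,
and at size $n$ it vanishes. Our formula holds in every dimension. For uniform marginals
and correlated mismatched bases it exceeds the bound of Ref.~\cite{woodhead} even in
the memoryless qubit case.

\section{Key rate formula}
Alice and Bob each choose between two settings. Setting $0$ yields the random variables
$\X$ and $\Y$, and setting $1$ yields $\X'$ and $\Y'$. The outcome alphabets
$\mathcal X$ and $\mathcal Y$ are finite, logarithms are binary, and
$\Lambda=\log(|\mathcal X||\mathcal Y|)$.

In each of $n$ rounds Alice's detector receives a signal of dimension $d$. The detector
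has a memory of $q$ qubits. In round $t$ and for setting $u$ it applies an instrument
$\{\mathcal I^t_{x|u}\}_{x}$, i.e., completely positive maps from memory and signal to
memory whose sum preserves the trace. Eve prepares an arbitrary joint state of this
memory, all $n$ signals, Bob's apparatus and her own system $\Eve$. Bob's apparatus has
any finite dimension and behaves arbitrarily, except that it delivers each outcome
before it gets the next setting. As usual, the parties have trusted local randomness
and an authenticated public channel, and their laboratories leak only what is announced.

The parties do not know Alice's detector. They only know a family $\mathcal F$ to which
it belongs. We say that a list $\mathcal L$ of detectors \emph{$\delta$-covers}
$\mathcal F$ if each member of $\mathcal F$ has a \emph{representative}
$\tilde{\mathcal I}\in\mathcal L$ such that
\begin{equation}
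(1+\delta)\tilde{\mathcal I}^t_{x|u}-\mathcal I^t_{x|u}
\ \text{ is completely positive}
\label{eq:cover}
\end{equation}
for all $t,x,u$. The \emph{description length} is $b=\log|\mathcal L|$. A family,
given for each $n$, is called \emph{small} if $q=o(n)$ and if for every fixed
$\delta>0$ it has a $\delta$-cover with $b=o(n)$. Examples are given in
Sec.~\ref{sec:range}.

\emph{A single measurement.}---Let Alice measure POVMs $\{M_x\}$ and $\{M'_x\}$ on a
system of dimension $d_A$ that is in an arbitrary joint state with Bob and Eve. Fix any
conditional distribution $\pi(y|x)>0$ and put
\begin{equation}
G_y=\sum_{x}\pi(y|x)M'_{x},\qquad
w(x,y)=\frac{\tr(M_xG_y)}{d_A}.
\label{eq:w}
\end{equation}
Since $\{G_y\}$ is a POVM, $w$ is a probability distribution. Let $\rho_y$ be Alice's
state given $\Y'=y$, which occurs with probability $p_y$, and let $S$ be the von
Neumann entropy. Then
\begin{align}
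H(\X|\Eve)&\geq H(\X|\Eve\Y')\nonumber\\
&\geq H(\X|\Y')-\sum_yp_yS(\rho_y)\nonumber\\
&\geq\sum_yp_y\tr(\rho_y\log G_y)-\EE\log[d_Aw(\X,\Y')]\nonumber\\
&\geq\EE\log\pi(\Y'|\X')-\EE\log w(\X,\Y')\nonumber\\
&\quad-\log d_A.
\label{eq:single}
\end{align}
The first inequality is strong subadditivity. The second is
$I(\X:\Eve|\Y'=y)\leq S(\rho_y)$, which holds because Eve has at most a purification
of $\rho_y$, and her Holevo information is at most the entropy of her system. The third
is the monotonicity of the relative entropy of $\rho_y$ and $G_y$ under the measurement
$\{M_x\}$,
\begin{equation*}
-S(\rho_y)-\tr(\rho_y\log G_y)\geq\sum_xp(x|y)\log\frac{p(x|y)}{d_Aw(x,y)},
\end{equation*}
where $p(x|y)=\tr(M_x\rho_y)$. The fourth is the operator Jensen inequality
$\log G_y\geq\sum_x\log\pi(y|x)\,M'_x$ \cite{hp}.

Equation~(\ref{eq:single}) is an uncertainty relation with overlaps $\tr(M_xM'_{x'})$,
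as in Ref.~\cite{fl}, weighted by mismatched-basis statistics, as proposed by Bergh and
G\"arttner \cite{bg}. What we exploit is that $w$ is normalized whatever the
measurements are. Hence $-\log w$ is a code length for the pair $(\X,\Y')$, and it is
large if these data cannot be compressed. Moreover, the dimension enters only through
the term $\log d_A$. In a block of $k$ rounds the memory therefore costs only $q/k$ per
round. A similar amortization is known in classical sequence prediction \cite{sklv}.

\emph{The protocol.}---Divide the rounds into $N$ blocks of length $k$, so that $n=Nk$.
With a constant setting, block $j$ of a detector defines a POVM with outcomes in
$\mathcal X^k$. It acts on the memory and $k$ signals, which have dimension
$d_A=2^qd^k$. Fix a single-round distribution $\pi(y|x)\geq\pi_{\min}>0$ and extend it
to strings as a product. For a detector in $\mathcal L$, let $\tilde w_j$ be the
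distribution (\ref{eq:w}) built from its two POVMs in block $j$, and let
\begin{equation}
\overline w_j=\tfrac12\left(\tilde w_j+2^{-k\Lambda}\right).
\end{equation}
This is again a probability distribution on $\mathcal X^k\times\mathcal Y^k$. The
protocol has further parameters $0<\gamma<1/3$, $\eta$, $\lambda$, $\ell$ and $0<\eps<1$.

(1) For each block, Alice and Bob independently choose settings $u_j$ and $v_j$, each
equal to $1$ with probability $\gamma$. They record the outcome strings $x_j$ and $y_j$.

(2) After the last block they announce the settings. Blocks with $(u_j,v_j)=(0,0)$ are
key blocks. If there are more than $3\gamma N$ other blocks they abort. Otherwise they
disclose the outcomes of these other blocks.

(3) Let $J$ and $J'$ be the sets of blocks with settings $(0,1)$ and $(1,1)$. The parties
abort unless $T\geq\eta$, where
\begin{align}
T={}&\frac{1}{\gamma(1-\gamma)n}\,\min_{\mathcal L}\sum_{j\in J}
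\left[-\log\overline w_j(x_j,y_j)\right]\nonumber\\
&+\frac{1}{\gamma^2n}\sum_{j\in J'}\log\pi(y_j|x_j).
\label{eq:test}
\end{align}

(4) Alice sends $\lambda$ bits from which Bob estimates her outcomes in the key blocks,
and a two-universal hash of these outcomes of $\lceil\log(1/\eps)\rceil$ bits. Bob
announces whether his estimate matches the hash, and they abort if it does not.

(5) Let $O_j=(x_j,y_j)$, with $y_j$ replaced by a fixed string in key blocks. The key is
a two-universal hash of $O=(O_1,\dots,O_N)$ to $\ell$ bits.

We call a protocol $\eps_c$-correct if it accepts with different keys with probability
at most $\eps_c$. We call it $\eps_s$-secret if the acceptance probability, times the
trace distance of Alice's accepted key from a uniform key independent of Eve's system
and the transcript, is at most $\eps_s$. Step (4) makes our protocol $\eps$-correct.

\emph{Secrecy.}---We use the entropy accumulation theorem \cite[Theorem~4.4]{eat} in the
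following form. Let $N$ channels act one after another on a finite dimensional system
that is initially correlated with $\Eve$. Channel $j$ outputs a classical value $O_j$
from an alphabet of size $d_O$, and a freshly drawn random value $U_j$. Let
$s_j(U_j,O_j)$ be functions with $|s_j|\leq K$ such that
\begin{equation}
H(O_j|U_jF)\geq\EE(s_j)
\label{eq:tradeoff}
\end{equation}
for every joint state of the input of channel $j$ and a reference system $F$. Let $\Omega$ be
an event of probability at least $\eps$, determined by the outputs, on which
$\sum_js_j\geq h$. Then the smooth min-entropy conditioned on $\Omega$ obeys
\begin{align}
&H^\eps_{\min}(O|U\Eve)\geq h\nonumber\\
&\quad-2\left[\log(1+2d_O)+\lceil K\rceil\right]\sqrt{N[1+4\log(1/\eps)]}.
\label{eq:eat}
\end{align}
In the language of Ref.~\cite{eat}, the statistical register is $(j,U_j,O_j)$, the
min-tradeoff function is the expectation of $s$, and the Markov conditions hold because
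$U_j$ is fresh.

We let channel $j$ draw $U_j=(u_j,v_j)$ and run both devices through block $j$, so that
$d_O=2^{k\Lambda}$. Fix Alice's actual detector, with distributions $w_j$, and from now
on let $\tilde w_j,\overline w_j$ belong to its representative. The order relation
(\ref{eq:cover}) is preserved under composition. Each block POVM element is therefore at
most $(1+\delta)^k$ times that of the representative, which gives
\begin{equation}
w_j\leq(1+\delta)^{2k}\tilde w_j\leq2(1+\delta)^{2k}\,\overline w_j.
\label{eq:dom}
\end{equation}
With $\chi$ denoting an indicator, define
\begin{align}
\kappa&=\log d+2\log(1+\delta)+\frac{q+1}{k},\\
s_j&=(1-\gamma)\Big[-\frac{\chi(j\in J)}{\gamma(1-\gamma)}\log\overline w_j(x_j,y_j)
\nonumber\\
&\qquad\qquad+\frac{\chi(j\in J')}{\gamma^2}\log\pi(y_j|x_j)-k\kappa\Big].
\end{align}
Since $2^{-k\Lambda-1}\leq\overline w_j\leq1$, we may take
\begin{equation}
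K=\frac{k\Lambda+1}{\gamma}+\frac{k}{\gamma^2}\log\frac1{\pi_{\min}}+k\kappa.
\end{equation}
For any input state, and with $\X,\X',\Y'$ standing for the outcome strings of the block,
\begin{align}
H(O_j|U_jF)&\geq(1-\gamma)H(\X|F)\nonumber\\
&\geq(1-\gamma)\big[\EE\log\pi(\Y'|\X')\nonumber\\
&\qquad-\EE\log\overline w_j(\X,\Y')-k\kappa\big]=\EE(s_j).
\end{align}
The first inequality holds because $O_j$ is classical and contains $\X$ whenever
$u_j=0$. The second combines Eqs.~(\ref{eq:single}) and (\ref{eq:dom}). This verifies
Eq.~(\ref{eq:tradeoff}).

Let $\Omega$ be the event that steps (2) and (3) are passed. The representative takes
part in the minimum in Eq.~(\ref{eq:test}), so on $\Omega$ we have
$\sum_js_j\geq(1-\gamma)n(\eta-\kappa)$. Note that the functions $s_j$ depend on the
unknown detector, while the test does not.

If $\Omega$ has probability below $\eps$, the protocol is trivially $\eps$-secret.
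Otherwise Eq.~(\ref{eq:eat}) applies. Apart from the settings and the independent hash
seeds, the transcript has at most $3\gamma n\Lambda+\lambda+\log(1/\eps)+2$ bits, and
conditioning on it lowers the smooth min-entropy by at most this amount \cite{book}. If
the remaining entropy is $H$, the leftover hash lemma \cite{book} puts the key within
trace distance $2\eps+\frac12 2^{(\ell-H)/2}$ of an ideal one. Keeping only the runs
accepted in step (4), a public event, does not increase this distance. We conclude that
\emph{for every detector in $\mathcal F$ and every attack the protocol is $3\eps$-secret if}
\begin{equation}
\ell\leq(1-\gamma)n(\eta-\kappa)-3\gamma n\Lambda-\lambda-\Delta,
\label{eq:finite}
\end{equation}
where
\begin{align}
\Delta={}&2(k\Lambda+K+3)\sqrt{N[1+4\log(1/\eps)]}\nonumber\\
&+3\log(1/\eps)+2.
\end{align}

\emph{The rate.}---It remains to show that an honest experiment passes the test. Let such
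an experiment have independent, identically distributed rounds, to which
$\X,\X',\Y,\Y'$ now refer. Let $\mathcal F$ be small and fix
$\gamma,\delta,\eps,\pi$ and $\xi>0$. Choose $k=\lceil\sqrt{n(q+1)}\,\rceil$ and drop
the fewer than $k$ leftover rounds. Then $(q+1)/k\to0$ and $N\to\infty$. With
$H_\pi=-\EE\log\pi(\Y'|\X')$, put
\begin{equation}
\eta=H(\X\Y')-H_\pi-\xi,\quad
\lambda=\lceil n[H(\X|\Y)+\xi]\rceil.
\end{equation}

Given the settings, let $P$ be the true probability of the outcomes in the blocks $J$.
For each listed detector, $W=\prod_{j\in J}\overline w_j$ is a probability distribution
on the same outcomes, so $\EE(W/P)\leq1$. By Markov's inequality and a union bound,
\begin{equation}
\min_{\mathcal L}(-\log W)\geq-\log P-b-\log(2/\eps)
\label{eq:compress}
\end{equation}
except with probability $\eps/2$. This is the no-hypercompression inequality of coding
theory \cite{mdl}.

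Both $-\log P$ and the sum over $J'$ in Eq.~(\ref{eq:test}) consist of $N$ independent
terms of size $O(k)$. Their means are $\gamma(1-\gamma)nH(\X\Y')$ and
$-\gamma^2nH_\pi$, and their standard deviations are $O(k\sqrt N)=o(n)$. Since also
$b=o(n)$, Chebyshev's inequality shows that step (3) fails with probability at most
$\eps/2+o(1)$. Step (2) fails with probability $o(1)$, because on average fewer than
$2\gamma N$ blocks are not key blocks. So does step (4), by Slepian-Wolf coding
\cite{sw}. For large $n$ the honest experiment thus aborts with probability at most $\eps$.

Finally, $K=O(k)$ gives $\Delta=o(n)$. The right-hand side of Eq.~(\ref{eq:finite}),
divided by $n$, therefore tends to
\begin{align*}
&(1-\gamma)\left[H(\X\Y')-H_\pi-\xi-\log d-2\log(1+\delta)\right]\\
&\qquad-3\gamma\Lambda-H(\X|\Y)-\xi.
\end{align*}
We let $\gamma,\delta,\xi\to0$ and let $\pi$ approach the distribution of $\Y'$ given
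$\X'$, so that $H_\pi\to H(\Y'|\X')$. This proves our main result: \emph{for every small
family of detectors, the one-way key rate against general attacks satisfies}
\begin{align}
R_\rightarrow&\geq H(\X\Y')-H(\Y'|\X')-H(\X|\Y)-\log d\nonumber\\
&=I(\X:\Y)+I(\X':\Y')-I(\X:\Y')-\log d.
\label{eq:main}
\end{align}

\emph{BB84 data.}---Consider $d=2$ and outcomes $\pm1$ with uniform marginals. Write
$\sigma=\EE(\X\Y)$, $\sigma'=\EE(\X'\Y')$ and $\tau=\EE(\X\Y')$, and let
$\phi(z)=h_2[(1-z)/2]$, where $h_2$ is the binary entropy. Equation~(\ref{eq:main})
becomes
\begin{equation}
R_\rightarrow\geq\phi(\tau)-\phi(\sigma')-\phi(\sigma).
\label{eq:qubit}
\end{equation}
For these data the bound of Ref.~\cite{woodhead} is at most
$1-\phi(\sqrt{\sigma'^2-\tau^2})-\phi(\sigma)$. The function
\begin{equation*}
f(z)=1-\phi(\sqrt z)=\frac1{\ln2}\sum_{i\geq1}\frac{z^i}{2i(2i-1)}
\end{equation*}
is strictly convex with $f(0)=0$. Hence $f(\sigma'^2)-f(\tau^2)>f(\sigma'^2-\tau^2)$,
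and Eq.~(\ref{eq:qubit}) is strictly larger whenever $0<|\tau|<|\sigma'|$. (For biased
marginals and a memoryless qubit detector, Ref.~\cite{woodhead} can give the larger value.)

The standard data have $\tau=0$ and $\sigma=\sigma'=1-2Q$, and we obtain
\begin{equation}
R_\rightarrow\geq1-2h_2(Q).
\label{eq:sp}
\end{equation}
If the signal is only known to be a qutrit, the same data still give
$2-\log3-2h_2(Q)$, which is positive for $Q\leq3.2\%$. Dimension four allows no key
\cite{agm}. For the analogous data with $d$ outcomes in dimension $d$,
Eq.~(\ref{eq:main}) gives $\log d-2h_2(Q)-2Q\log(d-1)$, the rate known for two
calibrated mutually unbiased bases \cite{ss}.

\section{Range of the assumption}
\label{sec:range}
We first show that three natural families are small, with $d$ and the alphabets fixed.

(i) \emph{All constant detectors with $q\leq c\log n$, where $c<1/4$.} Here the
instruments are arbitrary but the same in every round. The model of
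Refs.~\cite{gm,woodhead} is the case $q=0$. Let $m=2^q$. The Choi matrices $C_{x|u}$ form
a point in a real space of dimension $\nu=2|\mathcal X|m^4d^2$, which we norm by the
largest of their operator norms. All these points lie in a ball of radius $md$. Put
$\zeta=\delta/(|\mathcal X|m)$ and take a maximal $\zeta$-separated set of them. By
comparing volumes it has at most $(1+2md/\zeta)^\nu$ elements, and every $C$ is within
$\zeta$ of an element $\hat C$. The matrices
\begin{equation}
\tilde C_{x|u}=(\hat C_{x|u}+\zeta\mathbbm 1)/(1+\delta)
\label{eq:net}
\end{equation}
again define instruments, and $C_{x|u}\leq(1+\delta)\tilde C_{x|u}$. Thus
$b\leq\nu\log(1+2md/\zeta)=o(n)$.

(ii) \emph{All drifting detectors with fixed $q$ and total drift
$\sum_t\|C^{t+1}-C^t\|\leq V=o(n)$.} Use the construction above with a net of radius
$\zeta/2$. Keep the current net point until the instrument has moved by more than
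$\zeta/2$ from where it was when that point was chosen. The instrument then stays within
$\zeta$ of the net point, and there are at most $2V/\zeta=o(n)$ changes. Their times
and the new net points take $o(n)$ bits to describe.

(iii) \emph{All circuits of $g=o(n/\log n)$ gates.} In every round the detector applies
the same circuit of $g$ arbitrary two-qubit channels to the signal qubit, the setting
bit, its memory and fresh ancillas, and then reads out one qubit. Here $q=O(g)$, and the
wiring takes $O(g\log g)$ bits. The construction (\ref{eq:net}) covers a single gate
within a factor $(1+\delta)^{1/g}$ using $O(\log(g/\delta))$ bits. These factors
multiply, so $b=O(g\log(g/\delta))=o(n)$. Such a detector may contain a clock or a
pseudorandom generator whose seed Eve knows.

The minimum in Eq.~(\ref{eq:test}) is in general expensive to compute. For constant
detectors with $q=o(\log n)$ a histogram suffices. Replace the minimum by $|J|$ times
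the empirical entropy of the pairs $(x_j,y_j)$, $j\in J$. This quantity is at most
$-\sum_{j\in J}\log\overline w(x_j,y_j)$ for every distribution $\overline w$. The secrecy
proof therefore applies with $\delta=0$ and with the detector as its own representative.
There are at most $(N+1)^{2^{k\Lambda}}$ empirical distributions, so
Eq.~(\ref{eq:compress}) holds with $b=2^{k\Lambda}\log(N+1)$. For
$k=\lfloor(\log n)/(2\Lambda)\rfloor$ we have $b=o(n)$ and $(q+1)/k\to0$, and
Eq.~(\ref{eq:main}) follows as before.

We now show that smallness is needed, using the classical simulation of Ref.~\cite{agm}.
Take $d=2$, outcomes $0,1$, and integers $b,q$ with $r=b+q\leq n$. In round $t\leq r$ the
detector measures the signal in the computational basis, obtains $z_t$, and outputs
$z_t\oplus uc_t$ for setting $u$. The bits $c_1,\dots,c_b$ are built in, and
$c_{b+1},\dots,c_r$ are read from the memory. In later rounds it performs the ideal BB84
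measurements. This family has $2^b$ members and $q$ qubits of memory.

Eve draws all $c_t$ and $z_t$ uniformly, sends $|z_t\rangle$ to Alice, and gives both
strings to Bob's apparatus. For setting $v$ that apparatus outputs $z_t\oplus vc_t$,
flipped with probability $Q$. The last $n-r$ rounds are honest. The data are then
distributed exactly as the standard BB84 data.

Consider any protocol in which the settings are chosen locally, Alice's settings are
announced, and an arbitrary two-way public discussion follows. Suppose it accepts the
standard data with probability $p$, and is $\eps_c$-correct and $\eps_s$-secret for every
member of the family. It then has these properties also for Eve's random choice of the member.

Let $Z$ be the string of Alice's last $n-r$ outcomes. Eve's knowledge together with $Z$
fixes all of Alice's settings and outcomes. Conditioned on both, Alice's private randomness is
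independent of Bob's records, and public discussion preserves this independence. For
each of the $2^{n-r}$ values of $Z$, let Eve sample a string from the conditional
distribution of Bob's key. The sample for the true value agrees with Alice's key as often
as Bob's key does. So with probability at least $p-\eps_c$ the protocol accepts and
Alice's key is among the samples. Secrecy bounds this probability by
$2^{n-r-\ell}+\eps_s$. For $p>\eps_c+\eps_s$ we find
\begin{equation}
\ell\leq n-b-q+\log\frac{1}{p-\eps_c-\eps_s}.
\label{eq:converse}
\end{equation}
Together with Eq.~(\ref{eq:sp}), this shows that \emph{the noiseless rate $1$ is
achievable for all families with description length $b$ and memory $q$ if and only if
$b+q=o(n)$}. For $b+q=n$ the rate is zero at every $Q$.

A round counter turns the attack with $b=n$ into a constant detector with
$\lceil\log n\rceil$ bits of memory. The constant $1/4$ in (i) therefore cannot be raised
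beyond $1$; we do not know its optimal value. We have also not optimized the finite-size
terms in Eq.~(\ref{eq:finite}), and we treat losses only as additional outcomes, without
postselection.

\begin{thebibliography}{99}
\bibitem{bb84} C.~H. Bennett and G. Brassard, in \emph{Proc. IEEE Int. Conf. on
Computers, Systems and Signal Processing} (Bangalore, 1984), p.~175.
\bibitem{bbm} C.~H. Bennett, G. Brassard, and N.~D. Mermin, Phys. Rev. Lett. {\bf 68}, 557 (1992).
\bibitem{sp} P.~W. Shor and J. Preskill, Phys. Rev. Lett. {\bf 85}, 441 (2000).
\bibitem{tr} M. Tomamichel and R. Renner, Phys. Rev. Lett. {\bf 106}, 110506 (2011).
\bibitem{eat} F. Dupuis, O. Fawzi, and R. Renner, Commun. Math. Phys. {\bf 379}, 867
(2020), arXiv:1607.01796.
\bibitem{bt} S. Beigi and M. Tomamichel, arXiv:2611.05943.
\bibitem{sarkar} S. Sarkar, arXiv:2611.21759.
\bibitem{agm} A. Ac\'in, N. Gisin, and L. Masanes, Phys. Rev. Lett. {\bf 97}, 120405 (2006).
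\bibitem{gm} O. Gittsovich and T. Moroder, arXiv:1303.3484.
\bibitem{gbs} K.~T. Goh, J.-D. Bancal, and V. Scarani, New J. Phys. {\bf 18}, 045022
(2016), arXiv:1509.08682.
\bibitem{woodhead} E. Woodhead, New J. Phys. {\bf 18}, 055010 (2016), arXiv:1512.03387.
\bibitem{yin} Z.-Q. Yin \emph{et al.}, Phys. Rev. A {\bf 90}, 052319 (2014), arXiv:1407.1924.
\bibitem{wbn} M. Weilenmann, C. Budroni, and M. Navascu\'es, arXiv:2402.12318.
\bibitem{hp} F. Hansen and G.~K. Pedersen, Bull. London Math. Soc. {\bf 35}, 553 (2003).
\bibitem{fl} R.~L. Frank and E.~H. Lieb, Commun. Math. Phys. {\bf 323}, 487 (2013).
\bibitem{bg} B. Bergh and M. G\"arttner, Phys. Rev. A {\bf 103}, 052412 (2021), arXiv:2101.08848.
\bibitem{sklv} V. Sharan, S. Kakade, P. Liang, and G. Valiant, \emph{Prediction with a
short memory}, in Proc. 50th ACM Symposium on Theory of Computing (2018).
\bibitem{book} M. Tomamichel, \emph{Quantum Information Processing with Finite
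Resources} (Springer, 2016), Chaps.~6 and 7.
\bibitem{mdl} P.~D. Gr\"unwald, \emph{The Minimum Description Length Principle} (MIT Press, 2007).
\bibitem{sw} D. Slepian and J.~K. Wolf, IEEE Trans. Inf. Theory {\bf 19}, 471 (1973).
\bibitem{ss} L. Sheridan and V. Scarani, Phys. Rev. A {\bf 82}, 030301(R) (2010).
\end{thebibliography}

\end{document}
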